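\documentclass[12pt,numbers,sort&compress]{elsarticle}
\journal{}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}
\title{A maximal class of functions for the Gaussian product inequality}
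\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=(X_1,\ldots,X_n)$ be a Gaussian vector with unit variances, any mean and any correlation matrix, and let $Z$ have the standard normal law $\gamma$. It is shown that
\[
\EE\left[\prod_{i=1}^n f_i(X_i)\right]\geq\prod_{i=1}^n\EE[f_i(Z)]
\]
whenever the probability measures proportional to $f_i\,\rd\gamma$ are centered, have finite variance, and have Cauchy transforms subordinate to that of $\gamma$. The class is maximal: adjoining any other nonzero, nonnegative function in $L^2(\gamma)$ makes the inequality false, already for centered vectors with at most three coordinates. The equality cases are found for nonsingular correlation matrices. In particular, the inequality holds for all nonincreasing log-convex functions of $1/x^2$. This extends the strong Gaussian product inequality of Ouimet and Greaves and its generalization to completely monotone functions by Mart\'inez and Ortega-Moreno. The method also proves the product inequality for all positive powers of arbitrary norms of jointly Gaussian planar vectors.
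\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

The Gaussian product inequality (GPI) compares a product moment of a centered Gaussian vector with the value that it would have under independence:
\begin{equation}\label{eq:GPI}
\EE\left[\prod_{i=1}^n|X_i|^{\alpha_i}\right]\geq\prod_{i=1}^n\EE\left[|X_i|^{\alpha_i}\right],\qquad\alpha_1,\ldots,\alpha_n>0.
\end{equation}
The case of equal even exponents was conjectured by Frenkel \cite{Frenkel}, in connection with the real linear polarization constant, and the general case by Li and Wei \cite{LiWei}. Ouimet and Greaves \cite{OG} proved \eqref{eq:GPI} in 2026. They established it for the kernels
\[
k_c(x)=\exp\{-c^2/(2x^2)\},\qquad c\geq0,
\]
and then wrote each power $|x|^\alpha$ as a mixture of these kernels.

Two lines of work followed. Mart\'inez and Ortega-Moreno \cite[Theorem~D]{MOM} allowed arbitrary mixtures, and so replaced the powers in \eqref{eq:GPI} by completely monotone functions of $1/x^2$. This is the closest earlier result. In another direction, Zhao \cite{Zhao1,Zhao2} and Wang \cite{Wang} proved the conjecture of \cite{GOR} on principal minors of Wishart matrices. Wang's argument, like the complex Gaussian inequality of \cite{BCE}, rests on logarithmic subharmonicity, which fails for a single real coordinate.

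This paper asks how far the class of functions in \eqref{eq:GPI} can be enlarged. Theorem~\ref{thm:main} gives a class, defined by one condition on a Cauchy transform, for which the inequality holds and which admits no further enlargement. Its members need not be even, monotone or smooth. The Gaussian vector may have any mean, and a log-convex weight may be inserted. Two concrete new cases are
\begin{align}
\EE\left[\prod_{i=1}^n\max(|X_i|,a_i)^{\alpha_i}\right]&\geq\prod_{i=1}^n\EE\left[\max(|X_i|,a_i)^{\alpha_i}\right],\label{eq:ex1}\\
\EE\left[\prod_{i=1}^n\max(|X_i|,|Y_i|)^{\alpha_i}\right]&\geq\prod_{i=1}^n\EE\left[\max(|X_i|,|Y_i|)^{\alpha_i}\right],\label{eq:ex2}
\end{align}
where $a_i,\alpha_i>0$ and $(X_1,Y_1,\ldots,X_n,Y_n)$ is any centered Gaussian vector. The first follows from the theorem, and the second from a planar version of its proof. The analogue of \eqref{eq:ex2} for maxima of three or more variables is not settled here.

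Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:connection} identifies what is taken from earlier arguments. Section~\ref{sec:consequences} derives explicit inequalities, including \eqref{eq:ex1} and \eqref{eq:ex2}.

\section{Main result}\label{sec:main}

Throughout, $Z\sim\gamma=\cN(0,1)$, $\varphi_k$ is the standard Gaussian density on $\R^k$, $\varphi=\varphi_1$, and $|\cdot|$ is the Euclidean norm. The open upper half-plane and the open unit disk are $\HH$ and $\DD$. For a finite measure $\mu$ on $\R$, let
\[
G_\mu(z)=\int\frac{\mu(\rd x)}{z-x},\quad z\in\HH,\qquad\text{and put}\qquad\Omega=G_\gamma(\HH).
\]
For a Borel function $f:\R\to[0,\infty)$ with $0<\EE[f(Z)]<\infty$, let $\mu_f=f\gamma/\EE[f(Z)]$. Call $f$ \emph{admissible}, and write $f\in\cA$, if $\mu_f$ has mean zero and finite variance and
\begin{equation}\label{eq:sub}
G_{\mu_f}(\HH)\subseteq\Omega.
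\end{equation}

\begin{theorem}[Maximal GPI]\label{thm:main}
Let $X\sim\cN(m,R)$, where $m\in\R^n$ and $R$ is a correlation matrix, possibly singular.
\begin{enumerate}
\item[(a)] For all $f_1,\ldots,f_n\in\cA$ and every convex function $U:\R^n\to\R$,
\begin{equation}\label{eq:main}
\EE\left[e^{U(X)}\prod_{i=1}^nf_i(X_i)\right]\geq\EE\left[e^{U(X)}\right]\prod_{i=1}^n\EE[f_i(Z)].
\end{equation}
\item[(b)] Suppose that $U=0$, that $R$ is nonsingular, and that no $f_i$ is constant almost everywhere. Then \eqref{eq:main} is an equality exactly when $m=0$ and $R=I$.
\item[(c)] Let $f\geq0$ satisfy $0<\EE[f(Z)^2]<\infty$. If \eqref{eq:main} holds with $m=0$ and $U=0$ for all $n\leq3$, all $R$ and all $f_1,\ldots,f_n\in\cA\cup\{f\}$, then $f\in\cA$.
\end{enumerate}
\end{theorem}

Two lemmas and a proposition prepare the proof. They are stated in the generality that is needed again in Section~\ref{sec:consequences}.

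\begin{lemma}\label{lem:convex}
Let $V$ be continuous on $\overline\DD$ and holomorphic on $\DD$. Suppose that for each $\zeta\in\partial\DD\setminus\{1\}$ there is a real-affine function $h_\zeta:\mathbb C\to\R$ such that $h_\zeta\circ V$ vanishes at $\zeta$ and is positive on the rest of $\partial\DD$. Then $V$ maps $\DD$ conformally onto the interior of the convex set $K=\bigcap_\zeta\{h_\zeta\geq0\}$.
\end{lemma}

\begin{proof}
The hypothesis makes $V$ injective on $\partial\DD$, hence on $\DD$ by the argument principle. The maximum principle gives $V(\overline\DD)\subseteq K$. Each $V(\zeta)$ with $\zeta\in\partial\DD\setminus\{1\}$ lies on $\partial K$, and so does $V(1)$ by continuity. Thus $V(\DD)$ is both open and relatively closed in the interior of $K$, which is connected.
\end{proof}

A \emph{Boole field} on $\R^k$ is a finite, possibly empty, sum
\[
\psi(x)=\sum_ad_a(x)v_a,\qquad d_a(x)=\frac{c_a}{\ip{v_a}{x}-b_a},\qquad c_a>0,\quad|v_a|=1,\quad b_a\in\R,
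\]
whose hyperplanes $\{\ip{v_a}{x}=b_a\}$ form a \emph{simple} arrangement. This means that every subfamily with linearly dependent normals has empty intersection. For $k=1$, it just says that the poles are distinct.

\begin{lemma}\label{lem:chambers}
Let $\psi$ be a Boole field, and let $R$ be positive definite with $\ip{v_a}{Rv_a}=1$ for all $a$. Then $F(x)=x-R\psi(x)$ maps each chamber $s$ of the arrangement diffeomorphically onto $\R^k$. Denote the inverse by $x_s(y)$, and set
\[
w_s(y)=\frac1{\det DF(x_s(y))},\qquad\EE_y[g]=\sum_sw_s(y)\,g(x_s(y)).
\]
Then $w_s(y)>0$ and, for every $y\in\R^k$,
\begin{equation}\label{eq:identities}
\EE_y[1]=1,\qquad\EE_y[d_a]=0,\qquad\EE_y[d_ad_{a'}]=c_a\delta_{aa'}.
\end{equation}
\end{lemma}

\begin{proof}
The solutions of $F(x)=y$ are the critical points of
\[
x\mapsto\tfrac12\ip{x-y}{R^{-1}(x-y)}-\sum_ac_a\log|\ip{v_a}{x}-b_a|.
\]
On each chamber this function is strictly convex and tends to $+\infty$ at the walls and at infinity. Hence each chamber contains exactly one solution.

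Put $\Gamma_{aa'}=\ip{v_a}{Rv_{a'}}$, and write $d_S=\prod_{a\in S}d_a$ and $c_S=\prod_{a\in S}c_a$. Sylvester's identity and the expansion in principal minors give
\begin{equation}\label{eq:det}
\det\left(I+R\sum_a\frac{d_a(x)d_a(x')}{c_a}v_av_a^\top\right)=\sum_S\frac{\det\Gamma_{SS}}{c_S}\,d_S(x)d_S(x').
\end{equation}
Only the sets $S$ with linearly independent normals, including $S=\emptyset$, contribute. For $x=x'$ the left side is $\det DF(x)$, which is therefore positive. This proves the assertions about the diffeomorphism and about $w_s$. If $x\neq x'$ and $F(x)=F(x')$, then the relation
\[
d_a(x)-d_a(x')=-d_a(x)d_a(x')\ip{v_a}{x-x'}/c_a
\]
shows that the matrix in \eqref{eq:det} annihilates $x-x'$. Consequently the matrix
\[
O_{sS}=\left(w_s(y)\det\Gamma_{SS}/c_S\right)^{1/2}d_S(x_s(y)),
\]
indexed by chambers and independent sets, has orthonormal rows.

By the theorem of Zaslavsky \cite{Zaslavsky}, the number of chambers of an affine arrangement is $\sum(-1)^{|S|-\operatorname{rank}S}$, where the sum runs over the subfamilies with nonempty intersection. For a simple arrangement these are exactly the independent sets. Hence $O$ is square, and its columns are orthonormal too. The columns $\emptyset$ and $\{a\}$ give \eqref{eq:identities}.
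\end{proof}

Changing variables in each chamber, one has
\begin{equation}\label{eq:cov}
\int g(x)\,q(F(x))\,\rd x=\int\EE_y[g]\,q(y)\,\rd y.
\end{equation}
Take $R=I$ and $q=\varphi_k$. Then $\varphi_k(x-\psi(x))$ is a probability density. Under it, $x-\psi(x)$ is standard Gaussian, while $x$ is centered and $|x|^2$ has mean $k+\sum_ac_a$.

Call $f:\R^k\to[0,\infty)$ a \emph{Boole limit} if there are Boole fields $\psi^N$, with parameters $c_a^N,b_a^N,v_a^N$, such that $\varphi_k(x-\psi^N(x))\,\rd x\to f(x)\varphi_k(x)\,\rd x$ vaguely and
\begin{equation}\label{eq:tight}
\sup_N\sum_ac_a^N<\infty,\qquad\tau(M):=\sup_N\sum_{|b_a^N|>M}c_a^N\to0\quad(M\to\infty).
\end{equation}
The second moments are bounded, so the convergence is weak and $\int f\varphi_k=1$. Also $f\varphi_k\leq\varphi_k(0)$ almost everywhere, so $f$ may be taken locally bounded.

\begin{proposition}\label{prop:limit}
Let $X=(X_1,\ldots,X_n)$ be Gaussian with blocks $X_i\sim\cN(m_i,I_{k_i})$. If $f_i$ is a Boole limit on $\R^{k_i}$ for each $i$ and $U$ is a real-valued convex function, then
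\[
\EE\left[e^{U(X)}\prod_{i=1}^nf_i(X_i)\right]\geq\EE\left[e^{U(X)}\right].
\]
\end{proposition}

\begin{proof}
By monotone convergence, it suffices to treat the case in which $U$ is a maximum of finitely many affine functions. Let $u(y)$ be a bounded measurable choice of subgradient of $U$. Let $m$ and $R$ be the mean and covariance of $X$, and put $k=\sum_ik_i$. Suppose for now that $R$ is nonsingular, and let $q$ be the density of $X$.

\emph{Change of variables.} Fix $N$. The fields $\psi_i^N$ combine into a Boole field $\psi(x)=(\psi_i^N(x_i))_i$ on $\R^k$. Lemma~\ref{lem:chambers} applies to it, because the diagonal blocks of $R$ are identity matrices. Put $f_i^N(x_i)=\varphi_{k_i}(x_i-\psi_i^N(x_i))/\varphi_{k_i}(x_i)$. Expanding the squares gives
\begin{equation}\label{eq:L}
q(x)\prod_if_i^N(x_i)=q(F(x))\,e^{L(\psi(x))},\qquad L(\xi)=\ip m\xi+\tfrac12\ip\xi{(R-I)\xi}.
\end{equation}
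Since $\ip{v_a}{(R-I)v_a}=0$, \eqref{eq:identities} shows that $\widetilde L=L(\psi)+\ip{u(y)}{R\psi}$ satisfies $\EE_y[\widetilde L]=0$.

Let $\chi_T$ be continuous and compactly supported, with $0\leq\chi_T\leq1$ and $\chi_T=1$ on $\{|x|\leq T\}$. If $F(x)=y$, then $x-y=R\psi(x)$, and hence $U(x)\geq U(y)+\ip{u(y)}{R\psi(x)}$. From \eqref{eq:cov} and $e^t\geq1+t$, one obtains
\begin{equation}\label{eq:lower}
\int\chi_Te^Uq\prod_if_i^N\,\rd x\geq\int e^{U(y)}q(y)\,\EE_y\big[\chi_T(1+\widetilde L)\big]\,\rd y.
\end{equation}

\emph{A uniform tail estimate.} Let $C$ denote constants that depend only on $k$, $m$, $U$ and the first supremum in \eqref{eq:tight}, and let $\tau$ be the sum of the $n$ tail functions in \eqref{eq:tight}. Note that $\|R\|\leq k$. By \eqref{eq:identities}, $\EE_y[|\psi|^2]\leq C$ and $\EE_y[|x-y|^2]\leq C$. Therefore
\[
\EE_y[(1-\chi_T)^2]^{1/2}\leq C(1+|y|)/T.
\]
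Moreover, $1+\widetilde L\leq1+C|\psi|+\frac12\ip\psi{x-y}$. Split $\psi=\psi'+\psi''$, where $\psi'$ collects the terms with $|b_a|\leq M$. Then
\[
\ip{\psi'}{x-y}=\sum_{|b_a|\leq M}\big\{c_a+(b_a-\ip{v_a}y)d_a\big\}
\]
has $L^2(\EE_y)$-norm at most $C(1+M+|y|)$, while $\EE_y[|\ip{\psi''}{x-y}|]\leq C\tau(M)^{1/2}$. The Cauchy--Schwarz inequality now yields
\[
\EE_y\big[(1-\chi_T)(1+\widetilde L)\big]\leq C(1+M)(1+|y|)^2/T+C\tau(M)^{1/2}.
\]
Taking $M=\sqrt T$ and using $\EE_y[1+\widetilde L]=1$, one finds
\begin{equation}\label{eq:tail}
\int e^{U(y)}q(y)\,\EE_y\big[\chi_T(1+\widetilde L)\big]\,\rd y\geq\EE[e^{U(X)}]-\e_T,
\end{equation}
where $\e_T\to0$ as $T\to\infty$, and $\e_T$ depends on neither $N$ nor $R$.

\emph{Passage to the limit.} Let $J(x)=q(x)/\prod_i\varphi_{k_i}(x_i)$. The left side of \eqref{eq:lower} is the integral of the continuous, compactly supported function $\chi_Te^UJ$ against the product of the measures $f_i^N\varphi_{k_i}\,\rd x_i$. Letting $N\to\infty$ gives
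\begin{equation}\label{eq:cut}
\EE\left[\chi_T(X)e^{U(X)}\prod_if_i(X_i)\right]\geq\EE[e^{U(X)}]-\e_T.
\end{equation}
If $R$ is singular, apply \eqref{eq:cut} to $X^\delta=m+\sqrt{1-\delta}\,(X-m)+\sqrt\delta\,X'$, where $X'$ is an independent standard Gaussian vector. The law of each block $X_i^\delta$ does not depend on $\delta$. By Lusin's theorem, $f_i(X_i^\delta)\to f_i(X_i)$ in probability as $\delta\downarrow0$. The integrand on the left of \eqref{eq:cut} is bounded, so \eqref{eq:cut} holds for $X$ as well. Finally, let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All functions are normalized so that $\EE[f(Z)]=1$.

\emph{The domain $\Omega$.} The Cauchy transform of a Schwartz function extends continuously to $\overline\HH$ and vanishes at infinity. Apply this to $\varphi$ and to $x^3\varphi$. It follows that $G_\gamma$ is continuous on $\overline\HH\cup\{\infty\}$, and that $G_\gamma(z)=1/z+O(|z|^{-3})$ as $z\to\infty$. Integration by parts gives $G_\gamma'(z)=1-zG_\gamma(z)$, whence
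\[
G_\gamma(x)=D(x)-\ii\pi\varphi(x),\qquad D(x)=e^{-x^2/2}\int_0^xe^{t^2/2}\,\rd t,\qquad x\in\R.
\]
For $b\in\R$, define
\[
\kappa(b)=\sqrt{2\pi}\left(b\int_0^be^{t^2/2}\,\rd t-e^{b^2/2}\right),\qquad h_b(w)=1-b\re w-\frac{\kappa(b)}\pi\im w.
\]
Then $h_b(G_\gamma(\infty))=1$, and
\[
h_b(G_\gamma(x))=e^{-x^2/2}\int_b^x(t-b)e^{t^2/2}\,\rd t,
\]
which vanishes at $x=b$ and is positive elsewhere. By Lemma~\ref{lem:convex}, transported to $\HH$, the function $G_\gamma$ is univalent and $\Omega$ is the interior of $\bigcap_b\{h_b\geq0\}$. In particular, $\Omega$ is convex. By the open mapping theorem, for any probability measure $\mu$,
\begin{equation}\label{eq:test}
G_\mu(\HH)\subseteq\Omega\quad\Longleftrightarrow\quad h_b(G_\mu(z))\geq0\ \text{ for all }b\in\R,\ z\in\HH.
\end{equation}

If $\psi$ is a Boole field on $\R$, then $z\mapsto z-\psi(z)$ maps $\HH$ into itself, and
\begin{equation}\label{eq:boole}
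G_\gamma(z-\psi(z))=\int\frac{\varphi(x-\psi(x))}{z-x}\,\rd x.
\end{equation}
Indeed, the imaginary part of the left side is bounded and harmonic, with boundary values $-\pi\varphi(x-\psi(x))$. The two sides thus have the same imaginary part, and both vanish at $\ii\infty$.

\emph{Proof of (a).} Let $f\in\cA$. Then $H=G_\gamma^{-1}\circ G_{\mu_f}$ maps $\HH$ into itself. As $t\to\infty$, $G_{\mu_f}(\ii t)\to0$. Since $G_\gamma$ has no zero on $\overline\HH$, it follows that $H(\ii t)\to\infty$. The moment assumptions give $1/G_{\mu_f}(\ii t)=\ii t+O(1/t)$, while $1/G_\gamma(w)=w+O(1/|w|)$. Hence $H(\ii t)=\ii t+O(1/t)$. By the Nevanlinna representation,
\[
H(z)=z-G_\rho(z)
\]
for a finite nonnegative measure $\rho$.

Choose finitely supported measures $\rho^N$ converging weakly to $\rho$. The rational functions $\psi^N=G_{\rho^N}$ are Boole fields, and they satisfy \eqref{eq:tight} because $(\rho^N)$ is bounded and tight. By \eqref{eq:boole}, the Cauchy transforms of the measures $\varphi(x-\psi^N(x))\,\rd x$ converge pointwise to $G_\gamma\circ H=G_{\mu_f}$. These measures therefore converge weakly to $\mu_f$. Thus $f$ is a Boole limit, and Proposition~\ref{prop:limit} proves (a).

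\emph{Proof of (b).} Equality is clear when $m=0$ and $R=I$. For the converse, keep the notation of the proof of Proposition~\ref{prop:limit}, with $U=0$, so that
\[
L(\xi)=\sum_im_i\xi_i+\sum_{i<j}R_{ij}\xi_i\xi_j.
\]
Let $\pi_i^N$ be the law of $(x_i,\xi_i)=(x_i,\psi_i^N(x_i))$ when $x_i$ has density $f_i^N\varphi$. Under $\pi_i^N$, the variable $x_i-\xi_i$ has law $\gamma$. These laws are therefore tight, and along a subsequence $\pi_i^N\to\pi_i$ for every $i$. Under $\pi_i$, one has $x_i\sim\mu_{f_i}$ and $x_i-\xi_i\sim\gamma$. If $\xi_i$ were constant, it would be zero, as both laws are centered, and then $f_i=1$ almost everywhere. Hence the law of $\xi_i$ has at least two support points.

Write $e^L=1+L+e^L\Delta(L)$, where $\Delta(t)=1-(1+t)e^{-t}$ is positive for $t\neq0$. Then \eqref{eq:cov}, \eqref{eq:L} and \eqref{eq:tail} give
\[
\int\chi_Tq\prod_if_i^N\,\rd x\geq1-\e_T+\int\chi_T(x)J(x)\Delta(L(\xi))\,\rd(\pi_1^N\otimes\cdots\otimes\pi_n^N).
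\]
The last integrand is continuous and nonnegative. Letting $N\to\infty$ and then $T\to\infty$, one obtains
\[
\EE\left[\prod_if_i(X_i)\right]\geq1+\int J(x)\Delta(L(\xi))\,\rd(\pi_1\otimes\cdots\otimes\pi_n).
\]
Equality in \eqref{eq:main} thus forces $L$ to vanish on a product of two-point sets. As $L$ is affine in each variable, it vanishes identically. Hence $m=0$ and $R=I$.

\emph{Proof of (c).} Since $f\in L^2(\gamma)$, the measure $\mu=\mu_f$ has finite variance. Let $a_j$ be the coefficients of $f$ in the orthonormal Hermite basis, so that $a_0=1$ and $a_1$ is the mean of $\mu$. For a standard pair with correlation $r$, one has $\EE[f(X_1)f(X_2)]=\sum_ja_j^2r^j$. This must be at least $1$ for small $r<0$, so $a_1=0$.

It remains to verify \eqref{eq:test}. Fix $b\in\R$ and $c>0$, and put $E(\xi)=e^{b\xi-\xi^2/2}$. By \eqref{eq:boole}, the bounded continuous function
\[
g(x)=\frac{\varphi(x-c/(x-b))}{\varphi(x)}=e^cE\left(\frac c{x-b}\right),\qquad g(b)=0,
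\]
is admissible. Let $W$ be a centered two-valued random variable, and let $0<\e<1$. The density $g_\e$ of $Z+W/\e$ with respect to $\gamma$, for $W$ independent of $Z$, is admissible because $\Omega$ is convex. Let $Z'$ be a standard normal variable independent of $(Z,W)$. The hypothesis, applied to the vector $(Z,\sqrt{1-\e^2}\,Z+\e Z',Z')$ and the functions $(f,g,g_\e)$, reads
\[
\EE\left[f(Z)\,g\big(\sqrt{1-\e^2}\,Z+\e Z'+W\big)\right]\geq1.
\]
Let $\e\downarrow0$. Then let $W$ take a prescribed value $b-x_0$ with probability tending to one. Since $g$ is bounded, it follows that
\[
\int E\left(\frac c{x-x_0}\right)\mu(\rd x)\geq e^{-c},\qquad x_0\in\R.
\]

Fix $\eta>0$, and let $p$ be the density of the convolution of $\mu$ with the Cauchy law of scale $\eta$. Both $p$ and $p'$ are bounded. Averaging the last inequality over $x_0$ gives
\[
\frac1c\int p(x_0+s)\{E(c/s)-1\}\,\rd s\geq\frac{e^{-c}-1}c.
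\]
Split $E-1$ into its odd and even parts, and substitute $\xi=c/s$ in the even part. The odd part is bounded by a multiple of $|\xi|$, and the even part by a multiple of $\min(\xi^2,1)$. Dominated convergence as $c\downarrow0$ therefore gives
\[
b\int_0^\infty\frac{p(x_0+s)-p(x_0-s)}s\,\rd s+p(x_0)\int_\R\frac{e^{-\xi^2/2}\cosh(b\xi)-1}{\xi^2}\,\rd\xi\geq-1.
\]
The first integral is $-\re G_\mu(x_0+\ii\eta)$, and $p(x_0)=-\im G_\mu(x_0+\ii\eta)/\pi$. The second integral equals $\kappa(b)$, because both are even in $b$, equal $-\sqrt{2\pi}$ at zero, and have second derivative $\sqrt{2\pi}\,e^{b^2/2}$. The inequality thus says that $h_b(G_\mu(x_0+\ii\eta))\geq0$, as required.
\end{proof}

\begin{remark}
The proof shows that $\Omega=\{u-\ii\pi\varphi(s):s>0,\ |u|<D(s)\}$. For a regular density, \eqref{eq:sub} therefore has a pointwise meaning. The density never exceeds $\varphi(0)$, and wherever it equals $\varphi(s)$, its Hilbert transform is no larger in modulus than that of $\varphi$ at $s$.
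\end{remark}

\section{Connection with earlier proofs of product inequalities}\label{sec:connection}

When each coordinate carries one pole, placed at the origin, Lemma~\ref{lem:chambers} is the central identity of Ouimet and Greaves \cite{OG}. The proof through an orthogonal matrix is theirs, as is the idea of combining it with a change of variables and the convexity of the exponential. Mart\'inez and Ortega-Moreno \cite{MOM} proved such identities for arbitrary central arrangements, and they trace the first identity in \eqref{eq:identities} to Aomoto and Forrester \cite{AF}. In dimension one, that identity is the classical theorem of Boole \cite{Boole}. The distributional identities of Pillai and Meng \cite{PM} are closely related.

In \cite{OG,MOM}, each function is an average of the kernels $k_c$, and is thus completely monotone in $1/x^2$. Here a coordinate carries many poles, and they are allowed to accumulate. The functions obtained in this way can be recognized because $G_\gamma$ is a conformal map. They form a maximal class because each supporting line of $\Omega$ is the first-order effect of a single pole. In the language of noncommutative probability, the measures $\mu_f$ with $f\in\cA$ are the monotone convolutions $\gamma\rhd\nu$ with $\nu$ centered and of finite variance. See \cite{FHS} for this operation and its relation to univalent Cauchy transforms.

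Maximality means that $\cA$ cannot be enlarged. It does not mean that $\cA$ contains every family for which a product inequality holds. For example, the indicators of symmetric intervals satisfy \v Sid\'ak's inequality \cite{Sidak} for centered vectors, but they are not admissible.

\section{Consequences of Theorem~\ref{thm:main} and of its proof}\label{sec:consequences}

The results below are an explicit criterion that replaces complete monotonicity by log-convexity (Corollary~\ref{cor:logconvex}), the GPI for planar norms (Corollary~\ref{cor:norms}), and a supply of admissible functions without symmetry (Corollary~\ref{cor:convolution}). The first two are proved by counting sign changes, a classical device in the theory of Chebyshev systems \cite{KS}.

\begin{corollary}[Log-convex functions of $1/x^2$]\label{cor:logconvex}
Let $f_i(x)=\exp\Phi_i(1/x^2)$, where $\Phi_i:(0,\infty)\to\R$ is convex and nonincreasing. Let $X$ be any Gaussian vector with variances $\sigma_i^2>0$, and let $U:\R^n\to\R$ be convex. Then, in $(0,\infty]$,
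\begin{equation}\label{eq:logconvex}
\EE\left[e^{U(X)}\prod_{i=1}^nf_i(X_i)\right]\geq\EE\left[e^{U(X)}\right]\prod_{i=1}^n\EE[f_i(\sigma_iZ)].
\end{equation}
Each $f_i$ with $\EE[Z^2f_i(Z)]<\infty$ is admissible.

If instead $\Phi$ is strictly concave and nonincreasing, then for all large $\lambda$ the inequality \eqref{eq:logconvex} fails for $n=3$, $\Phi_1=\Phi_2=\Phi_3=\lambda\Phi$, $U=0$ and some centered $X$.
\end{corollary}

\begin{proof}
The hypothesis is invariant under dilations, so assume $\sigma_i=1$. Each $\Phi_i$ is an increasing limit of maxima of finitely many nonincreasing affine functions. Both \eqref{eq:logconvex} and \eqref{eq:test} pass to such limits. It is thus enough to show that $f=\max_j\lambda_jk_{c_j}$ is admissible, where the maximum is finite and $\lambda_j>0$. Write $f(x)=\exp\Phi(1/x^2)$.

This function is even, bounded and Lipschitz. By the Plemelj formula, $G_{\mu_f}$ is continuous on $\overline\HH\cup\{\infty\}$. By the maximum principle, \eqref{eq:test} need only be checked at real points $x_0$, and by continuity one may assume $bx_0\neq0$. Put $u_0=x_0^2$ and $u_1=x_0^2-bx_0$. Since $f$ is even,
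\[
\Lambda(f):=\EE[f(Z)]\,h_b(G_{\mu_f}(x_0))=\pv\int f(x)\varphi(x)\frac{x^2-u_1}{x^2-u_0}\,\rd x+\kappa(b)f(x_0)\varphi(x_0).
\]
The right side is linear in $f$. Also $\Lambda(k_c)\geq0$ for every $c\geq0$, since $k_c$ is admissible by \eqref{eq:boole} with $\psi(x)=c/x$.

If $u_1>0$, interpolate $\Phi$ affinely at $1/u_0$ and $1/u_1$. This gives a function $\lambda k_c$ that agrees with $f$ when $x^2\in\{u_0,u_1\}$. By convexity, $f-\lambda k_c$ is nonpositive when $x^2$ lies between $u_0$ and $u_1$, and nonnegative elsewhere. If $u_1\leq0$, take $\lambda k_c$ to be the constant $f(x_0)$, and use that $f$ is nondecreasing in $|x|$. In both cases, $f-\lambda k_c$ vanishes at $x_0$, and its product with $(x^2-u_1)/(x^2-u_0)$ is nonnegative. Hence $\Lambda(f)\geq\lambda\Lambda(k_c)\geq0$.

For the last assertion, let $y=(r\cos\theta,r\sin\theta)$ and $\ell_j(y)=r\sin(\theta+2\pi j/3)$ for $j=1,2,3$. Then
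\begin{equation}\label{eq:A2}
\sum_{j=1}^3\ell_j(y)=0,\qquad\sum_{j=1}^3\frac1{\ell_j(y)^2}=\frac9{r^2\sin^2(3\theta)}\geq\frac9{r^2}.
\end{equation}
Take $X_j=\lambda^{-1/2}\ell_j(Y)$, with $Y$ standard Gaussian in $\R^2$. By Laplace's principle, the logarithms of the two sides of \eqref{eq:logconvex}, divided by $\lambda$, converge respectively to
\[
\max_y\left\{\sum_j\Phi(1/\ell_j(y)^2)-\frac{r^2}2\right\}\qquad\text{and}\qquad\max_{r>0}\left\{3\Phi(3/r^2)-\frac{r^2}2\right\}.
\]
Both maxima are attained, since $\Phi$ is bounded above and $\Phi(t)\to-\infty$ as $t\to\infty$. The three nonzero numbers $\ell_j(y)$ sum to zero, so their moduli are not all equal. Strict concavity and \eqref{eq:A2} make the first maximum strictly smaller than the second.
\end{proof}

\begin{remark}
Completely monotone functions are log-convex, so Corollary~\ref{cor:logconvex} contains \eqref{eq:GPI} and \cite[Theorem~D]{MOM}. Unlike the completely monotone class, the present one is closed under maxima, which gives \eqref{eq:ex1}. The exponent in $1/x^2$ is optimal: for $p>0$, the function $\exp(-|x|^{-p})$ satisfies the GPI for all nonzero variances and all correlations if and only if $p\leq2$.
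\end{remark}

\begin{remark}
Nonsingularity cannot be dropped from Theorem~\ref{thm:main}(b), although it can for pure powers of centered vectors \cite{OG}. Indeed, \eqref{eq:A2} shows that $\sum_j\ell_j(Y)^{-2}$ has the law of $9/Z^2$. Hence $\EE[\prod_jk_c(\ell_j(Y))]=e^{-3c}=\EE[k_c(Z)]^3$.
\end{remark}

Proposition~\ref{prop:limit} also applies to blocks. For homogeneous functions on the plane, the projective line takes the place of $\R$, and a second convex conformal map takes the place of $G_\gamma$. For even integers $\alpha$, this map is a de la Vall\'ee Poussin mean, whose convexity is due to P\'olya and Schoenberg \cite{PS}; see \cite{RS} for a continuous parameter. A direct proof is included.

\begin{corollary}[Planar norms]\label{cor:norms}
Let $(X_1,\ldots,X_n)$ be a centered Gaussian vector with blocks $X_i\in\R^2$, and let $\|\cdot\|_1,\ldots,\|\cdot\|_n$ be arbitrary norms on $\R^2$. Then, for all $\alpha_i>0$ and $m_i\in\R^2$,
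\begin{equation}\label{eq:norms}
\EE\left[\prod_{i=1}^n\|X_i+m_i\|_i^{\alpha_i}\right]\geq\prod_{i=1}^n\EE\left[\|X_i\|_i^{\alpha_i}\right].
\end{equation}
\end{corollary}

\begin{proof}
By continuity, one may assume that each $X_i$ is nondegenerate. After a linear map is absorbed into each norm, $X_i\sim\cN(0,I_2)$. Every Boole limit has Gaussian mean one. By Proposition~\ref{prop:limit} and Tonelli's theorem, it therefore suffices to write $\|x\|^\alpha$, for a given norm and $\alpha>0$, as a positive mixture of Boole limits.

\emph{A convex map.} For a $\pi$-periodic H\"older function $u$ with mean $\bar u$, let $V_u$ be the holomorphic function on $\DD$, continuous on $\overline\DD$, such that $V_u(0)=\bar u$ and
\[
V_u(e^{2\ii\theta})=u(\theta)+\ii\tilde u(\theta),\qquad\tilde u(\theta)=\frac1\pi\pv\int_0^\pi u(s)\cot(\theta-s)\,\rd s.
\]
Let $p(\theta)=|\sin\theta|^\alpha$. Then $V_p(1)=0$, and $p'=\alpha p\cot\theta$ is integrable. Use the identity
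\[
\cot s\cot(\theta-s)=1+\cot\theta\,\{\cot s+\cot(\theta-s)\}
\]
together with $\int_0^\pi p(s)\cot s\,\rd s=0$. This gives $\tilde p'=\alpha\bar p+\alpha\tilde p\cot\theta$ on $(0,\pi)$.

For $\beta\in(0,\pi)$, let $h_\beta(w)=\bar p+\cot\beta\,\im w+\kappa_\beta\re w$, where $\kappa_\beta$ is chosen so that $h_\beta(V_p(e^{2\ii\beta}))=0$. Then
\[
\frac\rd{\rd\theta}\,\frac{h_\beta(V_p(e^{2\ii\theta}))}{p(\theta)}=\frac{\alpha\bar p\,(\cot\beta-\cot\theta)}{p(\theta)},\qquad0<\theta<\pi.
\]
The right side is negative for $\theta<\beta$ and positive for $\theta>\beta$, and $h_\beta(V_p(1))=\bar p>0$. By Lemma~\ref{lem:convex}, $V_p$ maps $\DD$ conformally onto the interior of $\bigcap_\beta\{h_\beta\geq0\}$.

\emph{Subordination.} Let $u(\theta)=\|(\cos\theta,\sin\theta)\|^\alpha$, with the norm scaled so that $\bar u=\bar p$. For a fixed $\theta_0$,
\[
h_\beta(V_u(e^{2\ii\theta_0}))=\Lambda(u):=\frac1\pi\pv\int_0^\pi u(s)\{1+\cot\beta\cot(\theta_0-s)\}\,\rd s+\kappa_\beta u(\theta_0).
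\]
The linear functional $\Lambda$ is nonnegative on the translates of $p$. It is thus nonnegative on the restriction of $|\ell|^\alpha$ to the unit circle, for every linear form $\ell$.

If $\beta\neq\pi/2$, the weight in braces is negative on one open arc of $\R/\pi\mathbb Z$ with an endpoint at $\theta_0$, and nonnegative elsewhere. This arc corresponds to a cone $\{se_0+te_1:s,t>0\}$ with $e_0,e_1$ linearly independent. Choose $\ell$ with $\ell(e_0)=\|e_0\|$ and $\ell(e_1)=\|e_1\|$. For $s,t\geq0$, the triangle inequality gives
\[
\|se_0+te_1\|\leq\ell(se_0+te_1),\qquad\|se_0-te_1\|\geq|\ell(se_0-te_1)|.
\]
Thus $u-|\ell|^\alpha$ vanishes at $\theta_0$, and its product with the weight is nonnegative. Hence $\Lambda(u)\geq\Lambda(|\ell|^\alpha)\geq0$. The case $\beta=\pi/2$ follows by continuity.

The maximum principle and the open mapping theorem now give $V_u(\DD)\subseteq V_p(\DD)$. (If $V_u$ is constant, it equals $V_p(0)$.) Therefore $V_u=V_p\circ\omega$ for a holomorphic map $\omega:\DD\to\DD$ with $\omega(0)=0$.

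\emph{Approximation by Boole fields.} By the Herglotz representation, there is a probability measure $\nu$ on $\partial\DD$ such that
\[
\frac{1+\omega(\zeta)}{1-\omega(\zeta)}=\int\frac{\eta+\zeta}{\eta-\zeta}\,\nu(\rd\eta).
\]
Approximate $\nu$ weakly by probability measures $\sum_a\nu_a\delta_{\exp(2\ii\theta_a)}$, with $\nu_a>0$ and distinct $\theta_a\in[0,\pi)$. The same formula then defines finite Blaschke products $B_N$, and $B_N\to\omega$ on $\DD$. For $c>0$, put
\[
v_a=(-\sin\theta_a,\cos\theta_a),\qquad\psi^N(x)=c\sum_a\frac{\nu_av_a}{\ip{v_a}x}.
\]
At $x=(r\cos\theta,r\sin\theta)$, the radial component of $\psi^N$ is $c/r$, and the angular component is $(c/r)\sum_a\nu_a\cot(\theta-\theta_a)$. Since $\ii\sum_a\nu_a\cot(\theta-\theta_a)=(1+B_N)/(1-B_N)$ at $e^{2\ii\theta}$, it follows that
\[
\frac{\varphi_2(x-\psi^N(x))}{\varphi_2(x)}=g_{c,r}(B_N(e^{2\ii\theta})),\qquad g_{c,r}(\zeta)=\exp\left(c-\frac{2c^2}{r^2|1-\zeta|^2}\right).
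\]

The function $g_{c,r}$ is continuous on $\partial\DD$ and bounded by $e^c$. Let $Pg_{c,r}$ be its harmonic extension to $\overline\DD$. The bounded harmonic functions $(Pg_{c,r})\circ B_N$ converge pointwise on $\DD$ to $(Pg_{c,r})\circ\omega$, so their boundary values converge weak-$*$ in $L^\infty$. Integrating in $r$ shows that $\varphi_2(x-\psi^N(x))\,\rd x$ converges vaguely to $f_c\varphi_2\,\rd x$, where
\[
f_c(x)=(Pg_{c,r})(\omega(e^{2\ii\theta})).
\]
Small generic translations of the lines $\ip{v_a}x=0$ make the arrangement simple. By bounded convergence, they can be chosen to change the $N$th density by at most $1/N$ in $L^1(\{|x|\leq N\})$. The total weight is $c$, so \eqref{eq:tight} holds and $f_c$ is a Boole limit.

Finally, $\int_0^\infty c^{\alpha-1}e^{-c}g_{c,r}(e^{2\ii s})\,\rd c=C_\alpha r^\alpha p(s)$, where $C_\alpha=2^{\alpha/2-1}\Gamma(\alpha/2)$. Tonelli's theorem then gives, for almost every $x$,
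\[
\int_0^\infty c^{\alpha-1}e^{-c}f_c(x)\,\rd c=C_\alpha r^\alpha\re V_p(\omega(e^{2\ii\theta}))=C_\alpha r^\alpha u(\theta)=C_\alpha\|x\|^\alpha.\qedhere
\]
\end{proof}

\begin{remark}
The maximum norm gives \eqref{eq:ex2}. If each $\|\cdot\|_i^{\alpha_i}$ is an average of functions $|\ell|^{\alpha_i}$, the centered case of \eqref{eq:norms} follows directly from \eqref{eq:GPI}. For $\alpha_i>1$, such a representation forces the norm to be strictly convex, so it is unavailable for polygonal norms. It is natural to ask whether \eqref{eq:norms} holds for norms in every dimension. With $n=2$ and zero means, it does, by Royen's correlation inequality \cite{Royen}. The general case is left open, since the conformal mapping argument is specific to the plane.
\end{remark}

The convexity of $\Omega$ also makes the class $\cA$ stable under two convolutions.

\begin{corollary}[Convolutions]\label{cor:convolution}
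Let $f\in\cA$, and let $\nu$ be a centered probability measure with finite variance. Then the classical convolution $\mu_f*\nu$ and the free convolution $\mu_f\boxplus\nu$ have admissible densities with respect to $\gamma$.
\end{corollary}

\begin{proof}
Means and variances add under both operations. The transform of $\mu_f*\nu$ is an average of horizontal translates of $G_{\mu_f}$, so it takes values in the open convex set $\Omega$. By the subordination theorem \cite{Biane}, the transform of $\mu_f\boxplus\nu$ is $G_{\mu_f}\circ H$ for a holomorphic map $H:\HH\to\HH$, so it also takes values in $\Omega$. As $\Omega$ is bounded, both measures are absolutely continuous.
\end{proof}

\section*{Statement of AI use}

This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

\end{document}
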